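\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\crl}{\operatorname{cr}}

\begin{document}

\title[Multiples of loop homology classes]
{Critical levels of multiples of loop homology classes on nearly round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hingston and Rademacher asked whether a multiple of a homology class of the free loop space of a Riemannian sphere can be represented by shorter curves than the class itself. We prove that it can, on the $2$-sphere and in every higher dimension, for every multiplier, and for open sets of metrics arbitrarily $C^\infty$-close to the round one.

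For metrics near an oblate spheroid of dimension $2$ we compute the drop in level exactly. It is the difference in length between the longest and the shortest closed geodesic that survive from a resonant torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be the free loop space of a Riemannian sphere $(S^n,g)$. The \emph{critical level} $\crl(X)$ of a class $X\in H_*(\Lambda)$ is the infimum of the numbers $y$ such that $X$ is represented by a cycle of curves of length less than $y$. Clearly $\crl(kX)\le\crl(X)$. Hingston and Rademacher asked whether this inequality can be strict (\cite[Remark 3.4]{HR}, \cite[Question 3.2.1]{BM}). Chambers and Liokumovich obtained the following partial answer.

\begin{theorem}[\cite{CL2} Corollary 1.3]\label{thm:CL}
For every metric on $S^2$, a generator $X$ of $H_1(\Lambda;\Z)$ satisfies $\crl(kX)=\crl(X)$ for all odd $k$.
\end{theorem}

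They also showed that, on an orientable surface, a closed curve is no harder to contract than its double \cite{CL1}, and a simple closed curve is no harder to contract than any of its iterates \cite{CL3}. With the question above in view, they asked in \cite{CL3} how far such results extend to families of curves.

In this article we show that the equality in Theorem~\ref{thm:CL} fails for families with more parameters, already on convex surfaces. For $j\ge1$, the $j$-fold great circles of the round sphere form a manifold. Its fundamental class determines a primitive class of infinite order
\[
Y_j\in H_{2j(n-1)+n}(\Lambda;\Z)
\]
(see Section~\ref{sec:prelim}). This class generates the whole group if $n\ge3$. If $n=2$, the group is $\Z Y_j\oplus\Z/2$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $j\ge2$. Every $C^\infty$-neighborhood of the ellipsoid with semi-axes $1,\dots,1,\frac{j}{j+1}$ contains a nonempty open set of metrics on $S^n$ for which
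\[
0<\crl(jY_j)<\crl(X)\qquad\text{for all } X\in H_{2j(n-1)+n}(\Lambda;\Z)\setminus j\Z Y_j .
\]
In particular, $\crl(jY_j)<\crl(Y_j)$. For these metrics and every prime $p$ dividing $j$, the critical level of $Y_j$ is larger over $\mathbb F_p$ than over $\mathbb Q$.
\end{theorem}

\begin{corollary}\label{cor:round}
Let $n\ge2$ and $k\ge2$. Every $C^\infty$-neighborhood of the round metric on $S^n$ contains a nonempty open set of metrics for which some class $X$ of infinite order satisfies $0<\crl(kX)<\crl(X+T)$ for all torsion classes $T$ of the same degree, including $T=0$.
\end{corollary}

The metrics can thus be taken real-analytic, with curvature as close to $1$ as we wish. The clause about torsion excludes a trivial effect in dimension $2$. There the element $T$ of order two appears only at level $2\pi(j+1)$ of the round metric, so $Y_j+T$ has a higher level than its double.

On the $2$-sphere we can say much more. Let $g_r$ be the spheroid with semi-axes $1,1,r$. If $0<r<\frac j{j+1}$, then $g_r$ has closed geodesics that oscillate $j+1$ times about the equator while turning $j$ times around the axis. They form a pair of tori $B_r\subset\Lambda$, one for each direction of turning. For $g$ near $g_r$, let $\ell^-\le\ell^+$ be the least and the greatest length of a closed $g$-geodesic near $B_r$.

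\begin{theorem}\label{thm:spheroid}
Let $j\ge2$ and $0<r<\frac j{j+1}$. For every metric $g$ on $S^2$ sufficiently $C^\infty$-close to $g_r$, and every integer $k\ne0$,
\[
\crl(kY_j)=
\begin{cases}
\ell^-&\text{if $j$ divides $k$,}\\
\ell^+&\text{otherwise.}
\end{cases}
\]
Over a field, the critical level of $Y_j$ is $\ell^+$ if the characteristic divides $j$, and $\ell^-$ otherwise. We have $\ell^-=\ell^+$ if and only if the tori $B_r$ persist as tori of closed geodesics of $g$.
\end{theorem}

So a generic small perturbation of any oblate spheroid is an example. The first degree that occurs is $6$, with $j=2$ and $r<2/3$.

The proof rests on the rotation of loops. On a flattened sphere, the cycle $Y_j$ has its maximum on the $j$-fold equator. This is a circle in $\Lambda$, which a rotation orbit covers $j$ times. At $r=j/(j+1)$ the $j$-fold equator loses stability in two more directions, and shorter closed geodesics branch off from it. These are not iterates, so their rotation orbits are embedded circles, each going $j$ times around the original one. The cycle $jY_j$ can be pushed down onto such an orbit. The cycle $Y_j$ cannot, because every representative of it must meet a certain submanifold of $\Lambda$ in a $1$-cycle that goes around once.

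That the orbit of an iterate is multiply covered is a classical source of torsion in the theory of closed geodesics (see \cite{K}). The finite-dimensional reductions we use are those of Gromoll and Meyer \cite{GM} and Weinstein \cite{W}. Kawamoto and Shelukhin \cite{KS} answered an analogue of the question for Hamiltonian diffeomorphisms. Dependence on coefficients is also known for $S^1$-equivariant invariants of star-shaped domains, where it likewise involves the multiplicities of orbits \cite{CGG,D}. Those results do not concern the ordinary homology of $\Lambda$.

Some questions that remain are collected in the last section.

\section{Preliminaries}\label{sec:prelim}

Fix $n\ge2$ and $j\ge2$, and put
\[
D=2j(n-1)+n,\qquad \lambda=2\pi j,\qquad r_0=\frac j{j+1},\qquad Y=Y_j .
\]
Homology has coefficients in $R$, which is $\Z$ or a field. Neighborhoods of metrics are taken in the $C^\infty$ topology.

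We work in $\Lambda=H^1(\R/2\pi\Z,S^n)$, on which $S^1$ acts by shifting the parameter. Let
\[
E_g(\gamma)=\int_0^{2\pi}|\dot\gamma|_g^2\,dt,\qquad F_g=\sqrt{2\pi E_g},\qquad \Lambda_g^y=\{F_g<y\}.
\]
Let $I_g(y)$ be the image of $H_D(\Lambda_g^y)$ in $H_D(\Lambda)$. Critical levels may be defined with $F_g$ in place of length \cite{A1}, so $\crl(X)=\inf\{y:X\in I_g(y)\}$ for $X$ of degree $D$. We use the following standard facts (see \cite{K} for background).

\begin{enumerate}
\item $E_g$ satisfies the Palais--Smale condition, and the positive critical values of $F_g$ are the lengths of closed geodesics. Critical points of index greater than $D$ contribute nothing to $H_D(\Lambda^{y'}_g,\Lambda^y_g)$, even if they are degenerate \cite{MP}.

\item If $y$ is a regular value for $g_0$, then for small $\epsilon$ and all $g$ near $g_0$, the inclusion $\Lambda_g^y\subset\Lambda_{g_0}^{y+\epsilon}$ is an isomorphism on homology. Indeed, neither metric has a critical value near $y$, so any two consecutive inclusions in
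\[
\Lambda_g^{y-2\epsilon}\subset\Lambda_{g_0}^{y-\epsilon}\subset\Lambda_g^y\subset\Lambda_{g_0}^{y+\epsilon}
\]
compose to a homotopy equivalence. We use these isomorphisms to identify the homology groups of nearby metrics.

\item For the round metric, the $k$-fold great circles form a nondegenerate critical manifold $V_k\cong T^1S^n$ of index $(2k-1)(n-1)$. Its negative bundle is orientable, and the energy is perfect over $\Z$ (\cite{Z}; see also \cite[Theorem 13.4]{GH}). Hence, for $2\pi j<y<2\pi(j+1)$, the group $H_D(\Lambda^y)$ is isomorphic to $R$ and injects into $H_D(\Lambda)$ as a direct summand. Its generator is, by definition, $Y$. It is represented by the negative disc bundle over $V_j$ together with a chain on which $F<\lambda$.

\item \emph{Bumpy} metrics, for which every closed geodesic lies on a nondegenerate critical circle, are dense \cite{A2}.
\end{enumerate}

We also need the closed geodesics of the $2$-dimensional spheroid $g_r$, where $0<r<1$. In terms of latitude $\phi$ and longitude $\theta$,
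\[
g_r=f^2d\phi^2+\cos^2\phi\,d\theta^2,\qquad f^2=\sin^2\phi+r^2\cos^2\phi .
\]
A unit speed geodesic with Clairaut constant $\cos^2\phi\,|\dot\theta|=J\in(0,1)$ oscillates between the latitudes $\pm\phi_0$, where $\cos\phi_0=J$. During one full oscillation the longitude changes by
\[
\Theta(J)=\int_0^{2\pi}f(\phi)\,d\beta,\qquad\text{where }\tan\phi=\tan\phi_0\sin\beta .
\]
Since $f$ increases with $|\phi|$, we have $\Theta'<0$, and $\Theta$ decreases from $2\pi$ to $2\pi r$. The length of one oscillation is $J\Theta(J)+S(J)$, where
\[
S(J)=\oint f\sqrt{1-J^2/\cos^2\phi}\;|d\phi|,\qquad S'=-\Theta,\qquad S(1)=0 .
\]
This length lies in $(2\pi r,2\pi)$, because it equals $2\pi$ on the round sphere and $r\le f\le1$. The same holds for the length $S(0)$ of a closed meridian.

Say that a closed geodesic has \emph{type} $(q,w)$ if it makes $q$ oscillations and $w$ turns. We assign the type $(q,q)$ to $q$-fold meridians. Every closed geodesic other than an iterate of the equator has a type, and $(q,w)$ occurs exactly when $r<w/q\le1$. As $S$ is strictly convex, the corresponding length is
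\begin{equation}\label{eq:length}
\ell(q,w)=\min_{0\le J\le1}\bigl(2\pi wJ+qS(J)\bigr),
\end{equation}
and the minimum is attained only at the Clairaut constant of the geodesic.

\begin{lemma}\label{lem:spheroid}
Let $n=2$, so that $D=2j+2$.
\begin{enumerate}[(a)]
\item There is $\delta>0$ such that, for all $r\in[r_0,1]$, no closed geodesic of $g_r$ has length in $(\lambda,\lambda+2\delta]$.
\item Let $r<r_0$. The geodesics of type $(j+1,j)$ form a nondegenerate critical manifold $B_r$ of index at least $D-1$. It consists of two tori on which $S^1$ acts freely. Their length $b$ is an isolated critical value, and $b<\lambda$.
\item Let $r<r_0$. Any other closed geodesic of length at least $b$ either has index greater than $D$, or is a $(j+1)$-fold meridian. The latter is longer than $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Iterates of the equator have length in $2\pi\Z$, as do all closed geodesics when $r=1$. Let $r<1$. Types with $q\le j$ have length less than $\lambda$. Meridians with $q\ge j+1$ have length at least $j+1$ times that of the meridian of $g_{r_0}$, and this exceeds $2\pi r_0(j+1)=\lambda$. If $w<q$, then $r_0<w/q\le1-1/q$. So $q\ge j+2$, and the length exceeds $\lambda+2\pi r_0$.

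(b) The type determines $J$, so we obtain two tori, parametrized by rotations of the spheroid and shifts of the parameter. They are nondegenerate because $\Theta'\ne0$. The action is free because $j$ and $j+1$ are coprime. Only finitely many types have length below a given bound, so $b$ is isolated. Putting $J=1$ in \eqref{eq:length} gives $b<\lambda$.

Along a geodesic of type $(q,w)$, the normal component of $\partial_\theta$ is a periodic Jacobi field with $2q$ zeros. The eigenvalues of a periodic Sturm--Liouville operator satisfy $\mu_0<\mu_1\le\mu_2<\mu_3\le\mu_4<\cdots$, and the eigenfunctions with $2q$ zeros are those of $\mu_{2q-1}$ and $\mu_{2q}$. Hence the index is at least $2q-1$. For $q=j+1$ this is $D-1$.

(c) If $q\ge j+2$, the index is at least $2j+3$. If $q\le j+1$, $w\le j$ and $(q,w)\ne(j+1,j)$, we substitute the Clairaut constant of $B_r$ in \eqref{eq:length} and obtain $\ell(q,w)<b$. Substituting $J=0$ gives $b<\ell(j+1,j+1)$. Finally, if the $w$-fold equator has length $2\pi w\ge b>2\pi r(j+1)$, then $w/r>j+1$. The curvature along the equator is $r^{-2}$, so the index is at least $2j+3$.
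\end{proof}

\section{Definition of the cycle $Z$ and the submanifold $P_g$}\label{sec:def}

We return to arbitrary $n\ge2$. Write $S^n=\{(z,x)\in\mathbb C\times\R^{n-1}:|z|^2+|x|^2=1\}$ with $x=(x_2,\dots,x_n)$, and consider the ellipsoids
\[
g_{s,r}=|dz|^2+s^2(dx_2^2+\dots+dx_{n-1}^2)+r^2dx_n^2 .
\]
For $n=2$ there is no $s$, and this is $g_r$.

\vspace{2mm}
\noindent{\bf Coordinates.} Let $C\subset\Lambda$ be the circle of loops $(e^{i(jt+\alpha)},0)$, where $\alpha\in\R/2\pi\Z$. We write a nearby loop as
\[
z=\sqrt{1-|x|^2}\;e^{i(jt+\alpha+\vartheta(t))},\qquad x=\xi+v .
\]
Here $\vartheta$ has mean zero, $\xi$ is a trigonometric polynomial of degree at most $j$, and $v$ contains only frequencies greater than $j$. Put $u=(\vartheta,v)$, with the $H^1$ norm. Then $(\alpha,u,\xi)$ are coordinates near $C$, and $\xi$ ranges over a space of dimension
\[
(2j+1)(n-1)=D-1 .
\]
An element $\tau\in S^1$ sends $\alpha$ to $\alpha+j\tau$, and acts on $u$ and $\xi$ by linear isometries. The energy of $g_{s,r}$ is
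\begin{equation}\label{eq:energy}
E=\int_0^{2\pi}\Bigl((1-|x|^2)(j+\dot\vartheta)^2+\frac{\langle x,\dot x\rangle^2}{1-|x|^2}+s^2\sum_{i=2}^{n-1}\dot x_i^2+r^2\dot x_n^2\Bigr)dt .
\end{equation}
Its quadratic part at $C$ is $\int\dot\vartheta^2+Q(x)$, where
\[
Q(x)=\int\Bigl(s^2\sum_{i=2}^{n-1}\dot x_i^2+r^2\dot x_n^2-j^2|x|^2\Bigr)dt .
\]
Fix $s_0\in(r_0,1)$, and let $r=r_0$ and $s_0\le s<1$. Then $Q$ is negative definite in $\xi$. It is nonnegative in $v$, and its kernel consists of the functions $\zeta=a\cos((j+1)t+\beta)$ in the coordinate $x_n$. These are the directions in which $C$ is about to lose stability.

\begin{lemma}\label{lem:quartic}
There are $\sigma_0,\kappa>0$ such that, for all $s\in[s_0,1]$ and $\|u\|\le\sigma_0$,
\[
E_{g_{s,r_0}}(\alpha,u,0)\ge2\pi j^2+\kappa\|u\|^4 .
\]
\end{lemma}

\begin{proof}
Write $v=\zeta+v_+$, with $\zeta$ as above and $v_+$ orthogonal to all such functions. Then $Q(v)=Q(v_+)$, and $Q$ is positive definite in $v_+$, uniformly in $s$. Put $\nu=|a|+\|v_+\|^{1/2}+\|\vartheta\|^{1/2}$. Expanding \eqref{eq:energy} gives
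\[
E-2\pi j^2=Q(v_+)+\int\bigl(\dot\vartheta^2-2j\zeta^2\dot\vartheta+\zeta^2\dot\zeta^2\bigr)dt+O(\nu^5).
\]
We have $\int\dot\vartheta=0$, $\int(\zeta^2-a^2/2)^2=\pi a^4/4$ and $\int\zeta^2\dot\zeta^2=(j+1)^2\pi a^4/4$. Completing the square,
\[
E-2\pi j^2=Q(v_+)+\int\Bigl(\dot\vartheta-j\bigl(\zeta^2-\tfrac{a^2}2\bigr)\Bigr)^2dt+\frac{(2j+1)\pi}4a^4+O(\nu^5).
\]
The three explicit terms add up to at least a constant multiple of $\nu^4$, and $\|u\|=O(\nu)$.
\end{proof}

\noindent{\bf The base metric.} Take $\delta$ from Lemma~\ref{lem:spheroid}(a). Decrease it so that $F_{g_{s,r_0}}>\lambda+2\delta$ on $\{\|u\|=\sigma_0,\ \xi=0\}$ for all $s\in[s_0,1]$.

The metric $g_{1,r}$ is $O(n)$-invariant, so each of its geodesics lies in a totally geodesic copy of the spheroid $g_r$. Hence $\lambda+\delta$ is a regular value for $g_{1,r}$ for all $r\in[r_0,1]$. Apply fact (2) along this path, starting from fact (3) at $r=1$. We obtain a neighborhood $\mathcal U$ of $g_{1,r_0}$ such that
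\begin{equation}\label{eq:top}
H_D(\Lambda_g^{\lambda+\delta})\to H_D(\Lambda)\ \text{ is an isomorphism onto }RY\text{ for all }g\in\mathcal U .
\end{equation}
Fix $s\in[s_0,1)$ so close to $1$ that $g_*=g_{s,r_0}$ lies in $\mathcal U$.

\vspace{2mm}
\noindent{\bf The cycle.} For $\rho>0$, let $Z_+=\{(\alpha,0,\xi):|\xi|\le\rho\}$. This is the product of a circle and a disc, and it has dimension $D$. Let $Z_-$ be its image under reversal of loops.

\begin{lemma}\label{lem:cycle}
For all small $\rho$ and suitable orientations, $Y$ is represented by a cycle $Z=Z_++Z_-+Z_0$, where $F_{g_*}\le\lambda$ on $Z_\pm$, and $F_{g_*}<\lambda$ on $\partial Z_\pm$ and on $Z_0$.
\end{lemma}

\begin{proof}
Start with the representative in fact (3), using for the negative bundle the negative eigenspaces of the Jacobi operator. The metric $g_*$ is at most the round metric, and it strictly shortens every great circle except $\{x=0\}$. So $F_{g_*}\le\lambda$ on this cycle, with equality only on $C$ and its reverse.

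Along $C$, the tangent space of $V_j$ is spanned by $\partial_\alpha$ and the variations of $x$ of frequency $j$. The negative bundle is spanned by the variations of $x$ of frequency less than $j$. Near $C$ the disc bundle is therefore a graph $u=h(\alpha,\xi)$ with $h=O(|\xi|^2)$. For $0\le\epsilon\le1$,
\[
E_{g_*}(\alpha,\epsilon h,\xi)=2\pi j^2+Q(\xi)+O(|\xi|^3),
\]
which is less than $2\pi j^2$ for small $\xi\ne0$. We may thus replace the part of the graph over $\{|\xi|\le\rho\}$ by $Z_+$, adding the trace of its boundary under this homotopy to the remaining chain. We do the same near the reverse of $C$.
\end{proof}

\noindent{\bf The submanifold.} Fix $\rho$ so small that Lemma~\ref{lem:cycle} applies and the second derivative of $E_{g_*}$ in $\xi$ is uniformly negative definite on $\{\|u\|\le\rho,\ |\xi|\le\rho\}$. Then choose $\eta>0$ and $0<\sigma<\min(\rho,\sigma_0)$ such that $F_{g_*}<\lambda-2\eta$ on $Z_0$ and on $\{\|u\|\le\sigma,\ |\xi|=\rho\}$.

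For all $g$ in a small neighborhood $\mathcal V\subset\mathcal U$ of $g_*$, the concavity in $\xi$ persists, and:
\begin{enumerate}[(i)]
\item $F_g<\lambda-\eta$ on $Z_0$ and on $\{\|u\|\le\sigma,\ |\xi|=\rho\}$;
\item $F_g<\lambda+\delta$ on $Z$;
\item $F_g>\lambda-\eta$ on $\{\|u\|\le\sigma_0,\ \xi=0\}$, and $F_g>\lambda+\delta$ on the boundary of this set.
\end{enumerate}
So, for $\|u\|\le\sigma$, the function $E_g(\alpha,u,\cdot)$ on the disc $\{|\xi|\le\rho\}$ has a unique maximum, at an interior point $\xi_g(\alpha,u)$. This point depends smoothly and equivariantly on $(\alpha,u)$.

Let $\chi(u)\in[0,1]$ be a smooth function of $\|u\|$ that equals $1$ for $\|u\|\le\sigma/2$ and is supported in $\{\|u\|<\sigma\}$. Define
\[
P_g=\bigl\{\bigl(\alpha,u,\chi(u)\xi_g(\alpha,u)\bigr):\|u\|\le\sigma_0\bigr\},\qquad m_g=\inf_{P_g}F_g .
\]
By concavity,
\begin{equation}\label{eq:concave}
E_g(\alpha,u,\chi\xi_g)\ge E_g(\alpha,u,0).
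\end{equation}
By (iii), $F_g>\lambda-\eta$ on $P_g$, and for $y\le\lambda+\delta$ the set $P_g\cap\Lambda_g^y$ is a cooriented submanifold of codimension $D-1$ that is closed in $\Lambda_g^y$. Intersecting with it, and then projecting to the coordinate $\alpha$, gives a homomorphism
\[
\omega:\ H_D(\Lambda_g^y)\longrightarrow H_1(P_g\cap\Lambda_g^y)\longrightarrow H_1(\R/2\pi\Z)=R .
\]
The first arrow is defined by the Thom isomorphism. The map $\omega$ is compatible with increasing $y$.

\section{Proof of Theorem~\ref*{thm:main}}

\begin{lemma}\label{lem:degree}
Let $g\in\mathcal V$ and $y\le\lambda+\delta$. Then $I_g(y)\subset RY$, and if a class $X\in H_D(\Lambda_g^y)$ maps to $kY$, then $\omega(X)=\pm k$.
\end{lemma}

\begin{proof}
By \eqref{eq:top} and (ii), the class $X$ becomes $k[Z]$ in $\Lambda_g^{\lambda+\delta}$, so it suffices to compute $\omega[Z]$. The chain $Z_0$ misses $P_g$ by (i). So does $Z_-$, since $z$ has winding number $-j$ on its loops. The chain $Z_+$ meets $P_g$ transversally in the circle $\{(\alpha,0,\xi_g(\alpha,0))\}$, on which $\alpha$ has degree $\pm1$.
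\end{proof}

\begin{lemma}\label{lem:min}
If $\mathcal V$ is small enough, the following hold for every $g\in\mathcal V$.
\begin{enumerate}[(a)]
\item The set $M_g=\{F_g=m_g\}\cap P_g$ is nonempty, compact and $S^1$-invariant. It consists of closed geodesics of index at most $D-1$, and it tends to $C$ as $g\to g_*$. Every neighborhood of $M_g$ contains $P_g\cap\Lambda_g^y$ for some $y>m_g$.
\item The closed geodesics near $C$ that are iterates form a single circle $C_g$, which depends continuously on $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $P_g$ meets $Z_+$, we have $m_g\le\lambda+o(1)$ as $g\to g_*$. By \eqref{eq:concave} and Lemma~\ref{lem:quartic}, $E_g\ge2\pi j^2+\kappa\|u\|^4-o(1)$ on $P_g$. So the points of $P_g$ where $F_g$ is close to $m_g$ lie close to $C$, in the region $\|u\|<\sigma/4$.

In this region $\partial_\xi E_g=0$ along $P_g$. Hence a Palais--Smale sequence for $E_g|_{P_g}$ is one for $E_g$. By Ekeland's variational principle, every minimizing sequence in $P_g$ is asymptotic to such a sequence, and so has a subsequence converging to a closed geodesic in $M_g$. At a point of $M_g$ the Hessian is nonnegative on the tangent space of $P_g$, which has codimension $D-1$. This proves (a).

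(b) Suppose that a loop near $C$ is a $d$-fold iterate, with $d\ge2$. Then $d$ divides the winding number $j$, and $\vartheta$ and $x$ contain only frequencies divisible by $d$. Since $d$ does not divide $j+1$, the circle $C$ is a nondegenerate critical manifold of $E_{g_*}$ restricted to such loops. By the implicit function theorem, $E_g$ has exactly one critical circle of $d$-fold iterates near $C$. The circle obtained for $d=j$ consists of $d$-fold iterates for every divisor $d$ of $j$, so all these circles coincide.
\end{proof}

Let $\mathcal V^+$ be the set of $g\in\mathcal V$ for which $C_g$ has index at least $D$. It is open. It contains $g_{s,r}$ for all $r$ slightly less than $r_0$, because then $C_g=C$ and $Q$ is negative on the functions $\zeta$ as well.

\begin{proposition}\label{prop:levels}
For every $g\in\mathcal V$, we have $I_g(m_g)=0$, and $jY\in I_g(y)$ for all $y>m_g$. If $g\in\mathcal V^+$ is bumpy, then $I_g(y)=jRY$ for all $y$ slightly greater than $m_g$, and for every $R$.
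\end{proposition}

\begin{proof}
The set $\Lambda_g^{m_g}$ misses $P_g$, so the first statement follows from Lemma~\ref{lem:degree}.

Next, take a point of $M_g$, with first two coordinates $(\alpha,u)$. On the disc $\{(\alpha,u,\xi):|\xi|\le\rho\}$ we have $F_g\le m_g$. The same bound holds on the $D$-dimensional chain swept out by this disc under rotation,
\[
W:\ (\tau,\xi)\longmapsto\tau\cdot(\alpha,u,\xi),\qquad\tau\in S^1,\ |\xi|\le\rho .
\]
Shrink $u$ linearly to $0$. By (i), the boundary of $W$ stays in $\Lambda_g^{\lambda-\eta}$. At the end we have the map $(\tau,\xi)\mapsto(\alpha+j\tau,0,\tau\cdot\xi)$, which has degree $j$ onto $Z_+$. So $W$ and $jZ_+$ are homologous in $(\Lambda,\Lambda_g^{\lambda-\eta})$. Reversing loops gives the same conclusion for $jZ_-$. As $\lambda-\eta\le m_g$, the cycle $jZ$ is homologous to one on which $F_g\le m_g$.

Finally, let $g\in\mathcal V^+$ be bumpy. Then $M_g$ is a finite union of rotation orbits. None of them is $C_g$, whose index is too large. By Lemma~\ref{lem:min}(b), these orbits are free, so $\alpha$ has degree $j$ on each of them as an embedded circle. For $y$ slightly greater than $m_g$, the set $P_g\cap\Lambda_g^y$ lies in disjoint tubular neighborhoods of these circles. Hence $\omega$ takes values in $jR$, and Lemma~\ref{lem:degree} gives $I_g(y)\subset jRY$.
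\end{proof}

\begin{proof}[Proof of Theorem~\ref*{thm:main}]
We may take $\mathcal U$ inside the given neighborhood of $g_{1,r_0}$. By fact (4), there is a bumpy metric $g\in\mathcal V^+$. Proposition~\ref{prop:levels} gives $m_g<y_1<y_2$ such that $I_g(y_1)=I_g(y_2)=jRY$ for every $R$.

Fix $y_1<y_1'<y_2'<y_2$. For all $g'$ near $g$ we have
\[
\Lambda_g^{y_1}\subset\Lambda_{g'}^{y_1'}\subset\Lambda_{g'}^{y_2'}\subset\Lambda_g^{y_2},
\]
so $I_{g'}(y_1')=I_{g'}(y_2')=jRY$. With $R=\Z$, this says that $\crl(jY)\le y_1'$, while $\crl(X)\ge y_2'$ for every $X\notin j\Z Y$. The level of $jY$ is positive, because $D>n$ and short loops retract onto the constant ones. Lastly, $jRY$ contains $Y$ if $R=\mathbb Q$, and it is zero if $R=\mathbb F_p$ with $p$ dividing $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref*{cor:round}]
The ellipsoids in Theorem~\ref{thm:main} converge to the round sphere as $j\to\infty$. Take for $j$ a large multiple of $k$, and let $X=(j/k)Y_j$. Then $kX=jY_j$, and $X+T\notin j\Z Y_j$ for every torsion class $T$.
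\end{proof}

\section{Proof of Theorem~\ref*{thm:spheroid}}

Let $n=2$ and $0<r<r_0$. We first show that, for $g$ near $g_r$, the groups $I_g(y)$ take at most three values as $y$ passes through the lengths of the geodesics near $B_r$. We then identify these values by letting $r$ increase to $r_0$.

\begin{lemma}\label{lem:index}
The manifold $B_r$ has index $D-1$ and a trivial negative bundle. For $r$ close to $r_0$, its length $b$ equals $m_{g_r}$.
\end{lemma}

\begin{proof}
Let $r$ be close to $r_0$. A closed geodesic near $C$, but not on it, has $w=j$ and $\Theta$ close to $2\pi r_0$. So it has $q=j+1$ and lies in $B_r$. Since $g_r\in\mathcal V^+$, Lemma~\ref{lem:min}(a) gives $M_{g_r}\subset B_r$. Hence $b=m_{g_r}$, and the index is at most $D-1$. By Lemma~\ref{lem:spheroid}(b) it equals $D-1$. As $B_r$ is nondegenerate and varies continuously, the index is the same for all $r<r_0$.

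The negative bundle is spanned by the first $2j+1$ eigenfunctions of the Jacobi operator on normal fields. This is a periodic Sturm--Liouville operator, and $\mu_{2j}<\mu_{2j+1}$ for every potential. Scaling the potential to zero trivializes the bundle.
\end{proof}

\begin{lemma}\label{lem:three}
There are $\epsilon>0$ and submodules $I^0\subset I^1\subset I^2$ of $H_D(\Lambda)$, depending on $r$ but not on $g$, such that for all $g$ near $g_r$ we have $b-\epsilon<\ell^-\le\ell^+<b+\epsilon$ and
\[
I_g(y)=
\begin{cases}
I^0&\text{if } b-\epsilon<y\le\ell^-,\\
I^1&\text{if } \ell^-<y\le\ell^+,\\
I^2&\text{if } \ell^+<y\le b+\epsilon .
\end{cases}
\]
Moreover, $\ell^-=\ell^+$ if and only if the closed $g$-geodesics near $B_r$ form two tori close to $B_r$. In particular, $\ell^-<\ell^+$ if $g$ is bumpy.
\end{lemma}

\begin{proof}
Identify a neighborhood of $B=B_r$ equivariantly with a neighborhood of the zero section in its normal bundle $N^-\oplus N^+$. Here the Hessian of $E_{g_r}$ is negative definite on $N^-$ and positive definite on $N^+$.

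For $g$ near $g_r$, the restriction of $E_g$ to the fiber over $\gamma\in B$ has a unique critical point $c_g(\gamma)$ near the origin. The function $\psi=F_g\circ c_g$ on $B$ is smooth and $S^1$-invariant. Its critical points correspond to the closed $g$-geodesics near $B$, and its critical values are their lengths. Reversal of loops shows that $\psi$ has the same minimum $\ell^-$ and the same maximum $\ell^+$ on both tori. This proves the last two statements of the lemma.

Let $\Delta^\pm_\gamma$ be the disc of a fixed small radius centered at $c_g(\gamma)$ and parallel to $N^\pm_\gamma$. By concavity and convexity,
\[
F_g\le\psi(\gamma)\ \text{ on }\Delta^-_\gamma,\qquad F_g\ge\psi(\gamma)\ \text{ on }\Delta^+_\gamma .
\]
Choose $\epsilon$ so small that $b$ is the only critical value of $F_{g_r}$ in $[b-\epsilon,b+\epsilon]$, and that for $g$ near $g_r$ we have $F_g<b-\epsilon$ on $\partial\Delta^-_\gamma$ and $F_g>b+\epsilon$ on $\partial\Delta^+_\gamma$. For $g$ close enough to $g_r$ we also have $|\psi-b|<\epsilon$.

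Thickening cycles by the discs $\Delta^-$ defines a map
\[
\Phi:\ H_1(B)\longrightarrow H_D(\Lambda_g^{b+\epsilon},\Lambda_g^{b-\epsilon}).
\]
For $g=g_r$ this is an isomorphism by Morse--Bott theory and Lemma~\ref{lem:index}. Indeed, by Lemma~\ref{lem:spheroid}(c), any other closed geodesic of length $b$ has index greater than $D$. By fact (2), $\Phi$ is the same isomorphism for all nearby $g$. Its inverse is given by intersecting with $\bigcup_\gamma\Delta^+_\gamma$ and projecting to $B$.

Let $G(y)$ be the image of $H_1(\{\psi<y\})$ in $H_1(B)$. We claim that the image of $H_D(\Lambda_g^y,\Lambda_g^{b-\epsilon})$ in the target of $\Phi$ is exactly $\Phi(G(y))$. It contains $\Phi(G(y))$ by the inequality on $\Delta^-$. It is contained in $\Phi(G(y))$ by the inequality on $\Delta^+$ and the description of $\Phi^{-1}$. By the exact sequences of the pair $(\Lambda_g^{b+\epsilon},\Lambda_g^y)$ and the corresponding triple, a class in $H_D(\Lambda_g^{b+\epsilon})$ comes from $\Lambda_g^y$ if and only if its relative class lies in $\Phi(G(y))$. Thus $I_g(y)$ depends only on $G(y)$.

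Now $G(y)=0$ for $y\le\ell^-$, and $G(y)=H_1(B)$ for $y>\ell^+$. If $\ell^-<y\le\ell^+$, then $\{\psi<y\}$ meets each torus in a nonempty, proper, open, $S^1$-invariant set. Such a set is a union of annuli, so $G(y)$ is spanned by the classes of the rotation orbits in the two tori. None of these three modules depends on $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref*{thm:spheroid}]
It suffices to show that
\begin{equation}\label{eq:values}
I^0=0,\qquad I^1=jRY,\qquad I^2=RY .
\end{equation}

These modules are locally constant in $r$. Indeed, let $r'$ be close to $r$, and let $g$ be a bumpy metric very close to $g_{r'}$. Then Lemma~\ref{lem:three} applies to $g$ both for $r$ and for $r'$, with the same numbers $\ell^-<\ell^+$. Evaluating $I_g(y)$ at $\ell^-$, at $\ell^+$, and just above $\ell^+$ shows that the modules for $r$ and $r'$ agree. So we may assume that $r$ is as close to $r_0$ as we wish.

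Then $g_r\in\mathcal V^+$, and the $(j+1)$-fold meridians are longer than $\lambda+\delta$. Take $\epsilon<\lambda-b$. By Lemma~\ref{lem:spheroid}(c), all closed geodesics with length between $b+\epsilon$ and $\lambda+\delta$ have index greater than $D$. Fact (1) and \eqref{eq:top} give
\[
I^2=I_{g_r}(b+\epsilon)=I_{g_r}(\lambda+\delta)=RY .
\]

Now let $g\in\mathcal V^+$ be bumpy and close to $g_r$. By Proposition~\ref{prop:levels}, $m_g$ is the critical level of the integral class $jY$, so it depends continuously on $g$. Since $m_{g_r}=b$, we have $|m_g-b|<\epsilon$. For $R=\Z$, the group $I_g(y)$ is zero at $y=m_g$, equals $j\Z Y$ just above $m_g$, and equals $\Z Y$ at $y=b+\epsilon$. These three groups are distinct. Comparing with Lemma~\ref{lem:three}, we conclude that $m_g=\ell^-$. Proposition~\ref{prop:levels} now gives $I^0=0$ and $I^1=jRY$ for every $R$, which proves \eqref{eq:values}.
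\end{proof}

\section{Open problems}

The lowest degree in which Theorem~\ref{thm:main} gives a drop is $5n-4$. Our method says nothing about the sweepout class in $H_{n-1}(\Lambda)$, which is singled out in \cite{HR} as the simplest case.

\vspace{2mm}
\noindent\textbf{Question 1 } What is the least degree in which some metric on $S^2$ has a class $X$ of infinite order with $\crl(kX)<\crl(X+T)$ for some $k$ and all torsion classes $T$?
\vspace{2mm}

By Theorem~\ref{thm:spheroid}, a generic small perturbation of an oblate spheroid has such a class in each degree of any given finite set of sufficiently large even degrees. However, the admissible size of the perturbation depends on this set.

\vspace{2mm}
\noindent\textbf{Question 2 } Is there a metric on $S^2$ that has such a class in infinitely many degrees?
\vspace{2mm}

The drops that we construct are small. They do not affect the global mean frequency of \cite{HR}, which is the limit of the ratio of degree to critical level.

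\vspace{2mm}
\noindent\textbf{Question 3 } On $S^2$, can the difference between the critical levels of $Y_j$ over $\mathbb F_p$ and over $\mathbb Q$ grow linearly in $j$, for a fixed prime $p$ and a fixed metric?
\vspace{2mm}

Finally, Question 3 of \cite{CL3} concerns doubling the curves of a family, rather than multiplying a class. It needs a topological hypothesis. A family of based loops representing the generator of $\pi_3(\Omega S^2)=\Z/2$ cannot be deformed to constant curves, whereas the family of their doubles can. We do not know whether the length bound asked for there holds for families that can be deformed to constant curves.

\end{document}
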